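\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}

\title{Nearly-Periodic Components from Eigenvalues Near the Unit Circle:\\ An Optimal Robust Perron--Frobenius Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

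\begin{document}
\maketitle

\begin{abstract}
By the Perron--Frobenius theorem, the number of eigenvalues of a Markov chain on the unit circle equals the sum of the periods of its closed classes. We prove a robust version of this fact. If a chain has $k$ eigenvalues of modulus at least $1-\eps$, then it has disjoint nearly periodic components that account for total period $k$ with average error $O(\eps^{1/4}+\sqrt{\eps\log k})$. The chain need not be reversible, the arguments of the eigenvalues are arbitrary, and the bound depends neither on the number of states nor on the periods. It is optimal up to a constant for every $k$ and $\eps$. In particular, the square root in Cheeger's inequality must be replaced by a fourth root.

The theorem follows from a two-sided higher-order Cheeger inequality for all rotated Laplacians taken together, which we prove with a spectral algorithm that discovers the periods. Earlier inequalities, due to Lange, Liu, Peyerimhoff and Post and to Vadhan and Zhang, treat one prescribed root of unity at a time. We also show that, in the presence of a gap, the eigenvalues near the unit circle approximately form complete sets of roots of unity, and we bound the higher relaxation times of any chain from both sides.

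The main tool is a random partition of the unit sphere into small cells that a given unitary matrix approximately permutes.
\end{abstract}

\section{Introduction}

A Cheeger-type inequality turns an exact statement about a spectrum into an approximate one, with bounds that do not depend on the size of the graph. Throughout, $P$ is the transition matrix of a Markov chain on a set $V$ of $n$ states, with a stationary distribution $\mu>0$. We write $Q(u,v)=\mu(u)P(u,v)$ and $Q(S,S')=\sum_{u\in S,v\in S'}Q(u,v)$. Thus $Q$ is a weighted Eulerian digraph, and every strongly connected digraph gives an example through its random walk. The \emph{edge expansion} of a set is $\phi(S)=Q(S,V\setminus S)/\mu(S)$.

The multiplicity of the eigenvalue $1$ is the number of closed classes of the chain. The robust form of this fact is the higher-order Cheeger inequality of Lee, Oveis Gharan and Trevisan \cite{LOT} and Louis, Raghavendra, Tetali and Vempala \cite{LRTV}, whose sharp version is due to Li.

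\begin{theorem}[\cite{Li}]\label{thm:li}
If a reversible chain has $k\ge2$ eigenvalues in $[1-\eps,1]$, then there are $k$ disjoint nonempty sets, each of edge expansion $O(\sqrt{\eps\log k})$.
\end{theorem}

A general chain can have eigenvalues elsewhere on the unit circle, and the exact theory describes these as well.

\begin{theorem}[Perron--Frobenius; see \cite{Sen}]\label{thm:pf}
Let the closed classes of $P$ have periods $p_1,\dots,p_b$. The eigenvalues of $P$ of modulus one, with multiplicity, are obtained by listing all the $p_a$-th roots of unity for $a=1,\dots,b$. In particular, there are $p_1+\dots+p_b$ of them.
\end{theorem}

This paper proves a robust form of Theorem~\ref{thm:pf}. Eigenvalues near the unit circle are used in practice to detect almost cyclic behavior, in dynamical systems \cite{DJ} and in directed networks \cite{KS,VCD}. The known dimension-free guarantees concern one point of the circle at a time. The point $-1$ was treated by Trevisan \cite{Tre} and Liu \cite{Liu}. For a general $z$ with $|z|=1$ one uses the \emph{rotated Laplacian}
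\[
L_z=I-\tfrac12(\bar zP+zP^*),\qquad \ip{f}{L_zf}=\tfrac12\sum_{u,v}Q(u,v)\,|f(v)-zf(u)|^2,
\]
where adjoints and inner products are taken in $L^2(\mu)$. Up to a change of basis and the replacement of $z$ by $\bar z$, this is the matrix of \cite{VZ} for the digraph $Q$. Lange, Liu, Peyerimhoff and Post \cite{LLPP} proved higher-order Cheeger inequalities for such matrices. Vadhan and Zhang, motivated by the unit-circle approximation of \cite{AKM}, obtained the following.

\begin{theorem}[\cite{VZ}]\label{thm:vz}
Let $z=e^{2\pi\mathrm i/p}$, and suppose that $L_z$ has $k\geq 2$ eigenvalues that are at most $\eps$. Then one can efficiently find $\Omega(k)$ disjointly supported nonzero vectors $y\in\{0,1,z,\dots,z^{p-1}\}^V$ whose \emph{periodicity ratio} $\sum_{u,v}Q(u,v)|y(v)-zy(u)|\big/\big(2\sum_v\mu(v)|y(v)|\big)$ is $O(\sqrt{\eps\log k})$.
\end{theorem}

Three things separate this from a robust Perron--Frobenius theorem. First, an eigenvalue near the circle need not be near a root of unity of small order, so there may be no natural choice of $p$. Second, the periodicity ratio may charge only about $1/p$ for an edge that enters the wrong class, so it says little about periodicity when $p$ is large. Third, the components found for different values of $z$ can overlap, so their periods cannot be added. We therefore use a measure of error that charges every wrong step in full, and we allow all periods at once.

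\begin{definition}\label{def:phi}
A \emph{component of period $p\ge1$} is a tuple $\cC=(S_i)_{i\in\Z/p}$ of disjoint nonempty subsets of $V$, called its \emph{classes}. Its \emph{periodic expansion} is
\[
\phi(\cC)=\frac{\sum_iQ(S_i,V\setminus S_{i+1})}{p\cdot\min_i\mu(S_i)}.
\]
Given vertex-disjoint components whose periods sum to at least $k$, form a list in which each component $\cC$ of period $p$ contributes $p$ copies of $\phi(\cC)$, and take the average of the $k$ smallest entries. Let $\Phi_k$ be the minimum of this average over all such families.
\end{definition}

For $p=1$ periodic expansion is edge expansion. The minimum in the denominator prevents one from inflating a period with negligible classes. By Theorem~\ref{thm:pf}, $\Phi_k=0$ exactly when $P$ has at least $k$ eigenvalues of modulus one. On the spectral side, we let each test function choose its own rotation.

\begin{definition}\label{def:lambda}
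A \emph{$k$-frame} is a finite sequence of functions $f_j:V\to\C$ and numbers $z_j$ of modulus one such that $\sum_j\|f_j\|^2=k$ and $\|\sum_ja_jf_j\|^2\le\sum_j|a_j|^2$ for all scalars $a_j$. Its \emph{energy} is $\frac1k\sum_j\ip{f_j}{L_{z_j}f_j}$. Let $\Lambda_k$ be the infimum of the energy over all $k$-frames.
\end{definition}

The main example of a $k$-frame is a sequence of $k$ orthonormal functions with arbitrary rotations.

\subsection{A higher-order Cheeger inequality for the whole unit circle}

Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $P$, with algebraic multiplicity and in order of decreasing modulus. The letters $C$ and $c$ denote positive absolute constants.

\begin{theorem}[Main theorem]\label{thm:main}
For every chain and every $2\le k\le n$,
\[
\Lambda_k\ \le\ \Phi_k\ \le\ C\Big(\Lambda_k^{1/4}+\sqrt{\Lambda_k\log k}\Big).
\]
In particular, if $\frac1k\sum_{j\le k}|\lambda_j|\ge1-\eps$, then $\Phi_k\le C\big(\eps^{1/4}+\sqrt{\eps\log k}\big)$.
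\end{theorem}

The same index $k$ appears on both sides. The components can be found in time polynomial in $n$ and $1/\eps$ from a Schur decomposition of $P$ (Theorem~\ref{thm:algo}). Neither term of the bound can be improved.

\begin{theorem}[Optimality]\label{thm:tight}
For every $k\ge2$ and $0<\eps<1$ there is a chain with $|\lambda_k|\ge1-\eps$ and
\[
\Phi_k\ge c\min\big\{1,\ \eps^{1/4}+\sqrt{\eps\log k}\big\}.
\]
\end{theorem}

Theorem~\ref{thm:main} bounds an average error, whereas Theorem~\ref{thm:li} bounds a maximum, so it does not contain that theorem. By Markov's inequality, for every $\delta\in(0,1)$ it gives components of total period at least $(1-\delta)k$ that each have periodic expansion $O((\eps^{1/4}+\sqrt{\eps\log k})/\delta)$. We leave open whether the maximum can be bounded equally well with total period $k$.

Theorem~\ref{thm:pf} also locates the eigenvalues. This part is robust too, provided that a gap separates the first $k$ modes from the others. Let $s_1(P^t)\ge s_2(P^t)\ge\cdots$ be the singular values of $P^t$ on $L^2(\mu)$.

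\begin{theorem}\label{thm:gap}
Let $2\le k<n$ and $0<\eps<1$. Suppose that $\frac1k\sum_{j\le k}|\lambda_j|\ge1-\eps$ and $s_{k+1}(P^t)\le1/2$, and put $\eta=\eps^{1/4}+\sqrt{\eps\log k}$. There are disjoint components $\cC_a$, of periods $p_a$, with $\sum_ap_a\phi(\cC_a)\le Ck\eta$ and the following properties.
\begin{enumerate}
\item Let $\Pi_{\rm eig}$ be the orthogonal projection onto a $k$-dimensional invariant subspace on which $P$ has eigenvalues $\lambda_1,\dots,\lambda_k$. Let $\Pi_{\rm cl}$ be the orthogonal projection onto the span of the indicators of the classes. Then $\|\Pi_{\rm eig}-\Pi_{\rm cl}\|_F^2\le Ctk\eta$.
\item List all the $p_a$-th roots of unity for every $a$. There is a partial matching between this list and $\lambda_1,\dots,\lambda_k$ in which the number of unmatched entries of both lists, plus the sum of the squared distances of the matched pairs, is at most $Ctk\eta$.
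\end{enumerate}
\end{theorem}

There is no converse to Theorem~\ref{thm:main} in terms of eigenvalues alone. The de Bruijn chain on $\{0,1\}^d$, which shifts in one fresh bit per step, has $\lambda_2=0$, yet the two level sets of the majority function give $\Phi_2=O(d^{-1/2})$. There is a converse in terms of the \emph{$k$-th relaxation time} $\tau_k=\inf\{t:s_k(P^t)\le1/2\}$. It says that nearly periodic components are the only way for a chain to keep many modes alive for a long time.

\begin{theorem}\label{thm:relax}
If $k\ge2$ and $2k-2\le n$, then
\[
\frac1{4\,\Phi_{2k-2}}\ \le\ \tau_k\ \le\ C\left(\frac1{\Phi_k^4}+\frac{\log k}{\Phi_k^2}\right).
\]
\end{theorem}

The algorithm is guided by the following picture. A frame of low energy embeds the states in a sphere so that one step of the chain looks like the unitary matrix $U=\operatorname{diag}(z_j)$. We want to cut the sphere into small cells that $U$ permutes. This cannot be done exactly, since $U$ may have infinite order. Our main tool (Theorem~\ref{thm:partition}) does it approximately. For every integer $T$ it gives random cells of small constant diameter, in a probabilistic sense, and a permutation of these cells. The probability that $y$ is not in the successor of the cell of $x$ is
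\[
O\Big(\frac1T+\big(T+\sqrt{\log k}\big)\,\|y-Ux\|\Big).
\]
A typical edge has $\|y-Ux\|\lesssim\sqrt\eps$, so $T=\eps^{-1/4}$ gives the two terms of Theorem~\ref{thm:main}. The construction first builds a clock, by approximating a few randomly chosen $z_j$ by roots of unity. It then applies Gaussian noise in the moving frame defined by this clock.

\subsection{Organization}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:comb} interprets periodic expansion and proves $\Lambda_k\le\Phi_k$. Section~\ref{sec:algo} describes the algorithm and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:tight} proves Theorem~\ref{thm:tight}, and Section~\ref{sec:cons} proves Theorems~\ref{thm:gap} and~\ref{thm:relax}. The threshold rounding is analyzed in Appendix~\ref{app:round}, and the remaining proofs are in Appendix~\ref{app:prelim}.

\section{Preliminaries}\label{sec:prelim}

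For functions on $V$ we use $\ip fg=\sum_v\mu(v)\overline{f(v)}g(v)$ and $(Pf)(u)=\sum_vP(u,v)f(v)$. The operator $P$ has norm one. Vectors in $\C^N$ carry the Euclidean norm, and $\|\cdot\|_F$ is the Frobenius norm. For a real number $\theta$, let $\|\theta\|_\T$ be its distance to the nearest integer. Logarithms are natural, and $\TV$ is total variation distance.

Frames of low energy can be built from eigenvalues, and also from singular values of powers. The proof is in Appendix~\ref{app:prelim}.

\begin{proposition}\label{prop:frames}
We have $\Lambda_k\le\frac1k\sum_{j\le k}(1-|\lambda_j|)$ and $\Lambda_k\le4/\tau_k$.
\end{proposition}

We use correlated sampling \cite{KT,Hol}, whose proof is also recalled in Appendix~\ref{app:prelim}, and two standard facts.

\begin{fact}[Correlated sampling]\label{fact:cs}
Given finitely many distributions $\cD_v$ on a common space, one can jointly sample $Y_v\sim\cD_v$ so that, for all $u$ and $v$,
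\[
\TV(\cD_u,\cD_v)\le\Pr[Y_u\ne Y_v]\le2\TV(\cD_u,\cD_v).
\]
\end{fact}

\begin{fact}\label{fact:gauss}
Two real Gaussian distributions with identity covariance and means at distance $D$ have total variation distance at most $D$. The pointwise minimum of their densities has integral at most $e^{-D^2/8}$.
\end{fact}

\begin{fact}[Dirichlet]\label{fact:dir}
For every real $\theta$ and integer $K\ge1$ there are coprime integers $a$ and $q$ with $1\le q\le K$ and $|q\theta-a|\le1/K$.
\end{fact}

\section{Periodic expansion and its combinatorial interpretation}\label{sec:comb}

Let $\cC=(S_i)_{i\in\Z/p}$ be a component, and let $S=\bigcup_iS_i$. Call an edge \emph{faulty} if it has an endpoint in $S$ and does not go from some $S_i$ to $S_{i+1}$. Deleting the faulty edges leaves $S$ isolated and exactly $p$-periodic. Write $e_i=\mathbf 1_{S_i}/\sqrt{\mu(S_i)}$.

\begin{proposition}\label{prop:comb}
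\begin{enumerate}
\item The faulty edges have total weight at most $2\phi(\cC)\mu(S)$.
\item For every $t\ge1$, $\sum_i\ip{e_i}{P^te_{i+t}}\ge p\,(1-t\phi(\cC))$.
\item The span of the $e_i$ has an orthonormal basis $(h_\zeta)$, indexed by the $p$-th roots of unity, with $\sum_\zeta\ip{h_\zeta}{L_\zeta h_\zeta}\le p\,\phi(\cC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=\sum_iQ(S_i,V\setminus S_{i+1})$, so that $B\le\phi(\cC)\mu(S)$. The faulty edges that start in $S$ have weight $B$. The others have weight $Q(V\setminus S,S)=Q(S,V\setminus S)\le B$. This proves item~1.

Let $(X_s)$ be the stationary chain, $\mu_i=\mu(S_i)$, and $q_i=\Pr[X_0\in S_i,\,X_t\in S_{i+t}]$. A union bound over the $t$ steps gives $\sum_i(\mu_i-q_i)\le tB$. Since $q_i\le\min\{\mu_i,\mu_{i+t}\}$,
\[
1-\ip{e_i}{P^te_{i+t}}=\frac{\sqrt{\mu_i\mu_{i+t}}-q_i}{\sqrt{\mu_i\mu_{i+t}}}\le\frac{(\mu_i+\mu_{i+t})/2-q_i}{\min_j\mu_j}.
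\]
Summing over $i$ proves item~2.

For item~3, take $h_\zeta=p^{-1/2}\sum_i\zeta^ie_i$. Then $\sum_\zeta\bar\zeta\ip{h_\zeta}{Ph_\zeta}=\sum_i\ip{e_i}{Pe_{i+1}}$, and item~2 applies with $t=1$.
\end{proof}

\begin{proof}[Proof that $\Lambda_k\le\Phi_k$]
Sort an optimal family by periodic expansion. The $k$ smallest entries of its list consist of all the entries of some initial components, and $j\ge1$ entries of one more component. Take all the functions $h_\zeta$ of the initial components, and the $j$ functions of least energy of the last one. These are $k$ orthonormal functions, and their total energy is at most $k\Phi_k$.
\end{proof}

\section{A spectral algorithm for finding components of unknown periods}\label{sec:algo}

\begin{theorem}\label{thm:algo}
There is a randomized algorithm that, given $2\le k\le n$, $\eps>0$ and a $k$-frame $(f_j,z_j)_{j\le N}$ of energy at most $\eps$, outputs disjoint components witnessing $\Phi_k\le C(\eps^{1/4}+\sqrt{\eps\log k})$. Its expected running time is polynomial in $n$, $N$ and $1/\eps$.
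\end{theorem}

Running time is counted in real arithmetic, with elementary functions and Gaussian samples at unit cost. If $\eps\ge1$, the singletons, as components of period one, suffice. So assume $\eps<1$, and put $\eta=\eps^{1/4}+\sqrt{\eps\log k}$. We describe the ingredients first and then the algorithm.

\subsection*{Spectral embedding}

Let $F(v)=(f_1(v),\dots,f_N(v))$, $U=\operatorname{diag}(z_1,\dots,z_N)$ and $g(v)=\|F(v)\|^2$. On $V_+=\{v:g(v)>0\}$ define
\[
x_v=\frac{F(v)}{\|F(v)\|},\quad \nu(v)=\mu(v)g(v),\quad w(u,v)=Q(u,v)\min\{g(u),g(v)\},\quad \delta_{uv}=\|x_v-Ux_u\|.
\]
We call $\nu$ the \emph{mass}; its total is $k$. By stationarity, the $w$-weight leaving $v$ and the $w$-weight entering $v$ are each at most $\nu(v)$.

\subsection*{Labelings}

A \emph{labeling} $\chi$ of a set $W$ gives each $v\in W$ a label in a disjoint union of finite cycles. Thus a label is a pair $\ell=(A,i)$, where $A$ is a cycle of some period $p_A$ and $i\in\Z/p_A$ is a \emph{position}. We write $\ell+1=(A,i+1)$. The \emph{cell} of $\ell$ is $\chi^{-1}(\ell)$, which may be empty. An ordered pair $(u,v)$ is \emph{consistent} if $\chi(v)=\chi(u)+1$.

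For a labeling of $V_+$, let $m_\ell$ be the mass of the cell of $\ell$, and define
\[
\cost(\chi)=k-\sum_{(u,v)\text{ consistent}}w(u,v),\qquad \val(\chi)=\sum_\ell\min\{1,2m_\ell\}.
\]
The value is a fractional count of the cells. Splitting a cell never decreases it.

\subsection*{Random labelings that follow a unitary matrix}

The next theorem refines a given cycle of period $p_0$. Taking $p_0=1$ gives a labeling from scratch.

\begin{theorem}\label{thm:partition}
Let $U$ be a diagonal unitary matrix, let $(x_v)_{v\in W}$ be finitely many unit vectors, and let $\iota_0:W\to\Z/p_0$. For every integer $T\ge p_0$ and all $r,\gamma\in(0,1/2]$ there is a random labeling $\chi$ of $W$ such that, for all $u,v\in W$:
\begin{enumerate}
\item if $\chi(u)=\chi(v)$, then $\iota_0(u)=\iota_0(v)$;
\item if $\|x_u-x_v\|\ge r$, then $\Pr[\chi(u)=\chi(v)]\le\gamma$;
\item if $\iota_0(v)=\iota_0(u)+1$, then
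\[
\Pr[\chi(v)\ne\chi(u)+1]\le\frac CT+C\left(\frac T{p_0r^2}+\frac{\sqrt{\log(1/\gamma)}}r\right)\|x_v-Ux_u\|.
\]
\end{enumerate}
All periods are $O(T^{3/2}/r)$. The labeling can be sampled in expected time polynomial in $|W|$, the dimension, $T$ and $1/r$.
\end{theorem}

\subsection*{Threshold rounding}

A labeling is turned into components by sweeping over the level sets of $g$. The proof is in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Given a labeling $\chi$ of $V_+$, one can find disjoint components whose classes consist of one subset of each nonempty cell, with the following property. If $\phi_\ell$ is the periodic expansion of the component that meets the cell of $\ell$, then $\phi_\ell\le1$ and
\[
\sum_\ell m_\ell\phi_\ell\le40\cost(\chi).
\]
The running time is polynomial in $n$ and the number of labels.
\end{lemma}

\subsection{Main algorithm}

Put $r_0=1/32$ and $\Delta=\max\{1/2,\,k\eps^{1/4}\}$. Call a cell \emph{heavy} if its mass exceeds $1$.

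\begin{algorithm}[H]
\caption{Finding nearly periodic components of total period $k$}\label{alg:main}
Input: a chain $P$, and a $k$-frame of energy at most $\eps$.
\begin{enumerate}
\item \textbf{Spectral embedding:} compute $U$, $x_v$, $\nu$ and $w$.
\item \textbf{Coarse labeling:} label $V_+$ by Theorem~\ref{thm:partition} with $p_0=1$, $T=\lceil\eps^{-1/4}\rceil$, $r=r_0$ and $\gamma=1/(64k^2)$. Resample until the conclusions of Lemma~\ref{lem:coarse} hold.
\item \textbf{Refinement:} let $d=\sum_{\ell\text{ heavy}}(m_\ell-1)$. If $d>\Delta$, choose a scale $r\le r_0$ and a set of cycles as in Section~\ref{sec:refine}, and relabel each chosen cycle by Theorem~\ref{thm:partition} at scale $r$. Then, while there are fewer than $k$ nonempty cells, move a vertex from a cell of size at least two to a new cycle of period one.
\item \textbf{Threshold rounding:} output the components given by Lemma~\ref{lem:round}.
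\end{enumerate}
\end{algorithm}

The outline (embed, partition at random, sweep) and the use of isotropy to limit the mass of a cell come from \cite{LOT,LRTV}. The other ingredients relate to earlier work as follows.
\begin{itemize}
\item In \cite{LLPP,VZ}, $U$ is a scalar root of unity, and positions are read from $p$ randomly rotated sectors of the plane. Our clock iterates this sector rounding. It uses a new coordinate each time, and Dirichlet's theorem determines the number of sectors. The averaging over $T$ steps that follows is in the spirit of Rokhlin's lemma.
\item Li \cite{Li} also controls cells through the mass of their far pairs, and also reaches exactly $k$ sets by splitting some cells once more. He splits them with Cheeger's inequality. Here a whole cycle has to be split consistently, so we reuse Theorem~\ref{thm:partition}, on just enough cycles to make up the deficit.
\end{itemize}

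\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

We first state the guarantee for the labeling and deduce the main results from it.

\begin{lemma}\label{lem:bounds}
After step 3, the labeling $\chi$ has at least $k$ nonempty cells, $\val(\chi)\ge k-\Delta$, and $\cost(\chi)\le Ck\eta$. Steps 1--3 take expected polynomial time and create polynomially many labels.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:algo} and~\ref{thm:main}]
The numbers $\phi_\ell$ of Lemma~\ref{lem:round} form the list of Definition~\ref{def:phi}. Let $\Sigma$ be the sum of the $k$ smallest, let $\theta\le1$ be the $k$-th smallest, and put $a_\ell=\min\{1,2m_\ell\}$. Since $0\le a_\ell\le1$, we have $\sum_\ell a_\ell(\phi_\ell-\theta)\ge\Sigma-k\theta$. Hence
\[
\Sigma\le\sum_\ell a_\ell\phi_\ell+\theta\,(k-\val(\chi))\le80\cost(\chi)+\theta\Delta.
\]
Also $\theta\Delta\le\Sigma/2+k\eps^{1/4}$, because $\theta\le\Sigma$ and $\theta\le1$. So $\Sigma\le160\cost(\chi)+2k\eps^{1/4}\le Ck\eta$, which proves Theorem~\ref{thm:algo}.

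Letting $\eps$ decrease to $\Lambda_k$ gives the upper bound of Theorem~\ref{thm:main}. The lower bound was proved in Section~\ref{sec:comb}, and the statement about eigenvalues follows from Proposition~\ref{prop:frames}.
\end{proof}

\subsection{Preparation for the proof of Lemma~\ref{lem:bounds}}

\begin{proposition}\label{prop:embed}
\begin{enumerate}
\item $\sum_{u,v}w(u,v)\delta_{uv}^2\le2k\eps$, and $k-k\sqrt{2\eps}\le\sum_{u,v}w(u,v)\le k$.
\item Every set $S\subseteq V_+$ of mass $m$ satisfies
\[
m(m-1)\le\frac12\sum_{u,v\in S}\nu(u)\nu(v)\|x_u-x_v\|^2.
\]
In particular $\nu(v)\le1$ for every $v$, and so $|V_+|\ge k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The energy bound says that $\sum Q(u,v)\|F(v)-UF(u)\|^2\le2k\eps$. For $u,v\in V_+$,
\[
\|F(v)-UF(u)\|^2=(\|F(v)\|-\|F(u)\|)^2+\|F(u)\|\|F(v)\|\,\delta_{uv}^2,
\]
which gives the first claim. By stationarity, $k-\sum w(u,v)=\frac12\sum Q(u,v)|g(u)-g(v)|$. We have $|g(u)-g(v)|\le\|F(v)-UF(u)\|\,(\|F(u)\|+\|F(v)\|)$. By Cauchy--Schwarz, the difference is therefore at most $\frac12\sqrt{2k\eps}\sqrt{4k}=k\sqrt{2\eps}$.

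For item~2, the frame condition gives $\sum_v\nu(v)|\ip a{x_v}|^2=\|\sum_j\bar a_jf_j\|^2\le\|a\|^2$ for all $a\in\C^N$. Take $a=\frac1m\sum_{v\in S}\nu(v)x_v$. By Jensen's inequality the left side is at least $m\|a\|^4$, so $m\|a\|^2\le1$. The right side of item~2 equals $m^2-m^2\|a\|^2$, which is at least $m^2-m$.
\end{proof}

\subsection{Analysis of the coarse labeling}

The \emph{mass} of an ordered pair $(u,v)$ is $\nu(u)\nu(v)$.

\begin{lemma}\label{lem:coarse}
With probability at least $1/2$, the labeling sampled in step 2 has the following properties. Its cost is at most $Ck\eta$. The pairs that lie in a common cell and have $\|x_u-x_v\|\ge r_0$ have total mass at most $1/16$. Every cell has mass at most $2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:embed} and Cauchy--Schwarz, $\sum w(u,v)\delta_{uv}\le k\sqrt{2\eps}$. So Theorem~\ref{thm:partition} gives
\[
\E[\cost(\chi)]\le k\sqrt{2\eps}+\frac{Ck}T+C\big(T+\sqrt{\log k}\big)k\sqrt{\eps}\le C'k\eta.
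\]
The pairs in question have expected mass at most $\gamma k^2=1/64$. With probability at least $1/2$, neither quantity exceeds four times its expectation. In that case a cell of mass $m$ satisfies $m(m-1)\le r_0^2m^2/2+1/8$ by Proposition~\ref{prop:embed}, which forces $m\le2$.
\end{proof}

\subsection{Analysis of the refinement}\label{sec:refine}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
The coarse labeling has value at least $\sum_\ell\min\{1,m_\ell\}=k-d$. Suppose first that $d>\Delta$. We show how to raise the value by $d$ while raising the cost by $O(k\eps^{1/4})$.

\medskip\noindent\textbf{Choosing the scale.}
Let $R(r)$ be the mass of the pairs that lie in a common heavy cell and have $\|x_u-x_v\|\ge r$. A heavy cell has $m-1\le m(m-1)$, so Proposition~\ref{prop:embed} gives
\[
d\le\int_0^2rR(r)\,dr.
\]
Put $r_1=\sqrt{\Delta/(4k)}$. Since $R(r)\le\sum_\ell m_\ell^2\le2k$, the range $r\le r_1$ contributes at most $kr_1^2\le d/4$. By Lemma~\ref{lem:coarse}, the range $r\ge r_0$ contributes at most $1/8\le d/4$. Hence $r_1<r_0$, and some $r\in[r_1,r_0]$ has $rR(r)\ge d/(2r_0)$. Fix such an $r$. Then
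\begin{equation}\label{eq:scale}
rR(r)\ge16d,\qquad r^2\ge\frac1{8k},\qquad r^2\ge\frac{\eps^{1/4}}4.
\end{equation}
It suffices to search for $r$ among $r_0$ and the pairwise distances.

\medskip\noindent\textbf{Refining one cycle.}
Let $R_A$ be the contribution of the cycle $A$ to $R(r)$, and consider only cycles with $R_A>0$. Let $M_A$ be the total mass of $A$. It contains a heavy cell and its cells have mass at most $2$, so $1\le M_A\le2p_A$. Put
\[
E_A=\eps M_A+\sum_{(u,v)\text{ consistent, in }A}w(u,v)\delta_{uv}^2,\qquad h_A=(M_AE_A)^{1/4}.
\]
Then $\sum_AM_A\le k$ and $\sum_AE_A\le3k\eps$.

Apply Theorem~\ref{thm:partition} to the vertices of $A$, with their current positions as $\iota_0$, with $p_0=p_A$, scale $r$, $\gamma=1/8$ and $T=p_A\lceil r/h_A\rceil$. The new cycles get fresh names, and every new cell is contained in an old one. The consistent pairs of $A$ have $\sum w\le M_A$ and $\sum w\delta\le h_A^2$. Since $T\ge p_A$, the expected weight of those that become inconsistent is at most
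\begin{equation}\label{eq:onecycle}
C\left(\frac{M_A}T+\frac{T\,h_A^2}{p_Ar^2}\right)\le C\left(\frac{3h_A}r+\frac{h_A^2}{r^2}\right).
\end{equation}
Among the pairs counted by $R_A$, those that stay in a common cell have expected mass at most $R_A/8$. With probability at least $1/2$, neither quantity exceeds four times its expectation. We resample until both resulting bounds hold. Then pairs of mass at least $R_A/2$ have been separated.

Suppose that a heavy cell of mass $m\in(1,2]$ is split, and that its largest part has mass $a$. The separated pairs have mass at most $m^2-a^2\le4(m-a)$. If $a\ge1/2$, the value increases by at least $\min\{1,2(m-a)\}\ge(m-a)/2$. If $a<1/2$, it increases by $2m-1\ge m-a$. In both cases the increase is at least one eighth of the separated mass. So refining $A$ raises the value by at least $R_A/16$.

\medskip\noindent\textbf{Choosing the cycles.}
Sort the cycles by increasing $h_A/R_A$, and refine the shortest initial segment with $\sum R_A\ge16d$. Such a segment exists by \eqref{eq:scale}, and refining it raises the value by at least $d$. It remains to sum \eqref{eq:onecycle} over the segment.

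Without its last cycle, the segment has $\sum R_A<16d\le rR(r)$. By the choice of order, it carries at most an $r$ fraction of $\sum_Ah_A$. Using $M_A\ge1$ and H\"older's inequality, its terms $h_A/r$ sum to at most
\[
\sum_Ah_A\le\sum_AM_A^{3/4}E_A^{1/4}\le k(3\eps)^{1/4}.
\]
For the last cycle, \eqref{eq:scale} gives $h_A/r\le(3k^2\eps)^{1/4}\sqrt{8k}=O(k\eps^{1/4})$. Finally, by Cauchy--Schwarz and \eqref{eq:scale},
\[
\sum_A\frac{h_A^2}{r^2}\le k\sqrt{3\eps}\cdot4\eps^{-1/4}=O(k\eps^{1/4}).
\]

\medskip\noindent\textbf{Completing the count.}
Whether or not $d>\Delta$, we now have value at least $k-\Delta$ and cost at most $Ck\eta$. The number of nonempty cells is an integer and is at least the value. So step 3 moves at most $\lfloor\Delta\rfloor\le k\eps^{1/4}$ single vertices, and these moves are possible because $|V_+|\ge k$. Moving $v$ does not decrease the value, and it raises the cost by at most $2\nu(v)\le2$.

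For the running time, note that $r\ge\eps^{1/8}/2$ and $h_A\ge\eps^{1/4}$. Hence all values of $T$, and all periods, are polynomial in $1/\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partition}}

Write $U=\operatorname{diag}(z_j)$ with $z_j=e^{2\pi\mathrm i\omega_j}$, and put $\rho=r/8$. We first construct the clock.

\begin{lemma}\label{lem:clock}
In the setting of Theorem~\ref{thm:partition}, there is a random labeling that satisfies item~1 and has the following properties.
\begin{enumerate}
\item[(a)] If $v$ lies in a cycle of period $p$, then $p\ge p_0$, and $\|U^tx_v-x_v\|\le r/2$ for every multiple $t$ of $p$ with $|t|<T$.
\item[(b)] If $\iota_0(v)=\iota_0(u)+1$ and $\delta=\|x_v-Ux_u\|$, then $(u,v)$ is inconsistent with probability at most $C\big(\frac1T+\frac{T\delta}{p_0r^2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with one cycle, with period $p_0$ and positions $\iota_0$. A cycle of period at least $T$ is \emph{finished}. In each round, every unfinished cycle is processed as follows, with fresh randomness.

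\medskip\noindent\textbf{One round.}
Let the cycle have period $p$, where $p_0\le p<T$, and positions $\iota$. Put
\[
K=\left\lceil\frac{8\pi T}{r\sqrt{pp_0}}\right\rceil\le\frac{9\pi T}{r\sqrt{pp_0}},\qquad J=\{j:\|p\omega_j\|_\T>1/K\}.
\]
Let $x_v^J$ be $x_v$ with the coordinates outside $J$ set to zero, and let $y_v=x_v^J/\max\{\|x_v^J\|,\rho\}$. Using correlated sampling, each vertex $v$ of the cycle chooses $j\in J$ with probability $|y_v(j)|^2$, and chooses to stop with the remaining probability. The vertices that stop keep their positions and form a finished cycle of period $p$.

The vertices that choose $j$ form a new cycle. By Fact~\ref{fact:dir} there are coprime $a$ and $q\le K$ with $|qp\omega_j-a|\le1/K$. Since $j\in J$, we have $q\ge2$. Put $\omega'=a/(pq)$, so that
\[
|\omega_j-\omega'|\le\frac1{pqK}.
\]
Write $x_v(j)=|x_v(j)|e^{2\pi\mathrm i\theta_v}$, and draw one uniform $\xi\in[0,1)$ for the new cycle. Its period is $pq$. The position of $v$ is the unique $\iota'(v)\in\Z/pq$ such that
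\begin{equation}\label{eq:position}
\iota'(v)\equiv\iota(v)\pmod p\qquad\text{and}\qquad\theta_v+\xi-\iota'(v)\,\omega'\in[0,1/q)+\Z.
\end{equation}
This position exists and is unique: as $\iota'$ runs over the $q$ lifts of $\iota(v)$, the number $\iota'\omega'$ runs over a coset of $\frac1q\Z$ modulo $1$, because $a$ and $q$ are coprime.

A cycle that is unfinished after $s$ rounds has period at least $2^sp_0$, so the process ends. All periods are multiples of $p_0$, and all positions agree with $\iota_0$ modulo $p_0$. This gives item~1. Every new period is at most $pK=O(T^{3/2}/r)$.

\medskip\noindent\textbf{Proof of (a).}
If $p\ge T$, then $t=0$. Otherwise $v$ chose to stop, which requires $\|x_v^J\|<\rho$. The coordinates in $J$ contribute at most $2\rho=r/4$ to $\|U^tx_v-x_v\|$. For $j\notin J$,
\[
|z_j^t-1|\le2\pi\,\frac{|t|}p\,\|p\omega_j\|_\T\le\frac{2\pi T}{pK}\le\frac r4,
\]
so the other coordinates also contribute at most $r/4$.

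\medskip\noindent\textbf{Proof of (b).}
Condition on the first $s$ rounds, and suppose that $(u,v)$ is still consistent and lies in an unfinished cycle of period $p$. The next round can make it inconsistent in two ways.

First, $u$ and $v$ may make different choices. The vector $y_v$ is the nearest point to $x_v^J/\rho$ in the unit ball. This projection is $1$-Lipschitz and commutes with $U$, so $\|y_v-Uy_u\|\le\delta/\rho$. By Cauchy--Schwarz, the two distributions of choices have total variation distance at most $\sum_j\big||y_v(j)|^2-|y_u(j)|^2\big|\le2\delta/\rho$. So the choices differ with probability at most $4\delta/\rho$.

Second, both may choose $j$ and receive positions that are not consecutive. Modulo $1$, the number $\theta_u+\xi-\iota'(u)\omega'$ is uniform in $[0,1/q)$. The position $\iota'(u)+1$ satisfies \eqref{eq:position} for $v$ unless adding $\theta_v-\theta_u-\omega'$ moves this number out of the interval. That has probability at most
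\[
q\,\|\theta_v-\theta_u-\omega'\|_\T\le\frac1{pK}+K\,\|\theta_v-\theta_u-\omega_j\|_\T.
\]
Two nonzero complex numbers $b,b'$ that make an angle $2\pi\vartheta$, with $0\le\vartheta\le1/2$, satisfy $|b-b'|\ge|b|\sin\min\{2\pi\vartheta,\pi/2\}\ge\vartheta|b|$. Therefore
\[
\sum_{j\in J}|y_u(j)|^2\,\|\theta_v-\theta_u-\omega_j\|_\T\le\frac{\sum_{j\in J}|x_u(j)|\,|x_v(j)-z_jx_u(j)|}{\max\{\|x_u^J\|,\rho\}^2}\le\frac\delta\rho.
\]
Here the angles $\theta_u,\theta_v$ depend on $j$, and the first sum is over those $j$ that both vertices can choose.

Altogether the round makes $(u,v)$ inconsistent with probability at most
\[
\frac1{pK}+\frac{(K+4)\delta}\rho\le C\sqrt{\frac{p_0}p}\left(\frac1T+\frac{T\delta}{p_0r^2}\right).
\]
Since $p\ge2^sp_0$, the sum over the rounds is geometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Sample the clock of Lemma~\ref{lem:clock}, and put
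\[
\beta=\frac1r\sqrt{32\log\frac{2T}{p_0\gamma}}\le C\left(\frac T{p_0r^2}+\frac{\sqrt{\log(1/\gamma)}}r\right).
\]
Consider one cycle of the clock, with period $p$ and positions $\iota$. For each of its vertices $v$, let $\cD_v$ be the distribution of
\[
\big(\iota(v)+t\bmod p,\ \ \beta U^tx_v+Z\big).
\]
Here $t$ is uniform in $\{1,\dots,T\}$, and $Z$ is an independent vector whose real and imaginary parts are independent standard Gaussian vectors. Apply correlated sampling to these distributions. The vertices that receive the same sample form a new cycle of period $p$, in which they keep their positions. Doing this for every cycle of the clock defines $\chi$. Item~1 is inherited from the clock.

For item~2, condition on the clock. We may assume that $u$ and $v$ have the same clock label. Each of $\cD_u$ and $\cD_v$ is a mixture of $T$ terms of weight $1/T$. Term $t$ of $\cD_u$ and term $t'$ of $\cD_v$ have disjoint supports unless $t\equiv t'\pmod p$. In that case Lemma~\ref{lem:clock}(a) gives
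\[
\|U^tx_u-U^{t'}x_v\|\ge\|x_u-x_v\|-\|U^{t-t'}x_u-x_u\|\ge r/2.
\]
There are at most $T\lceil T/p\rceil\le2T^2/p_0$ such pairs $(t,t')$. The minimum of two sums of nonnegative terms is at most the sum of all the pairwise minima. So Facts~\ref{fact:cs} and~\ref{fact:gauss} give
\[
\Pr[\chi(u)=\chi(v)]\le1-\TV(\cD_u,\cD_v)\le\frac{2T}{p_0}\,e^{-\beta^2r^2/32}=\gamma.
\]

For item~3, suppose that $(u,v)$ is consistent for the clock, so that $\iota(v)=\iota(u)+1$. Replacing $x_v$ by $Ux_u$ in the definition of $\cD_v$ changes it by at most $\beta\|x_v-Ux_u\|$ in total variation. The resulting distribution is that of $(\iota(u)+t,\ \beta U^tx_u+Z)$ with $t$ uniform in $\{2,\dots,T+1\}$, which is within $1/T$ of $\cD_u$. So $u$ and $v$ receive different samples with probability at most $2/T+2\beta\|x_v-Ux_u\|$. Adding the bound of Lemma~\ref{lem:clock}(b) proves item~3.

Each Dirichlet approximation is found by trying all $q\le K$, and each density in the sampling steps is an explicit finite sum. This gives the running time.
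\end{proof}

\section{Optimality of the bound}\label{sec:tight}

We give one example for each term. Theorem~\ref{thm:tight} follows by taking the one with the larger lower bound. For $k<8$ the first example suffices.

\begin{proposition}
For $k\ge2$ and $0<\eps<1$ there is a chain with $|\lambda_k|\ge1-\eps$ and $\Phi_k\ge c\,\eps^{1/4}$.
\end{proposition}

\begin{proof}
Let $M=\lceil(5/\eps)^{1/4}\rceil\ge2$. Consider the walk on $\Z/M^2$ that adds $M$ or $M+1$ with equal probability. Its eigenvalues have moduli $|\cos(\pi j/M^2)|$ for $j\in\Z/M^2$. For $j\in\{0,1,-1\}$ these are at least $1-5/M^4\ge1-\eps$. Take $h=\lceil k/3\rceil\le k/2$ disjoint copies of this walk, with the uniform distribution. Then $|\lambda_k|\ge1-\eps$, and every edge has weight $1/(2n)$.

Consider a component $\cC$ of period $p\ge2$ on a set $S$. From any vertex $v$, go forward along an $(M+1)$-edge and backward along an $M$-edge, $M$ times. This reaches $v+M$, and one more backward step returns to $v$. If $v\in S_i$ and this closed walk had no faulty edge, it would end in $S_{i-1}$, which is impossible. Each edge lies on at most $M+1$ of these walks. So there are at least $|S|/(M+1)$ faulty edges, and Proposition~\ref{prop:comb} gives $\phi(\cC)\ge1/(4(M+1))\ge1/(8M)$.

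Next let $S$ consist of at most half of one copy, and let $D$ edges leave it. The function $y\mapsto|(S+y)\setminus S|$ is even and subadditive, and its values at $M$ and $M+1$ sum to $D$. Every $y\in\Z/M^2$ is $iM+j(M+1)$ with $|i|,|j|<M$, so the function is at most $MD$ everywhere. Its average is $|S|(1-|S|/M^2)\ge|S|/2$. Hence $Q(S,V\setminus S)\ge\mu(S)/(4M)$. Summing over the copies, every set of edge expansion less than $1/(4M)$ contains more than half of some copy.

So the list of any disjoint family has at most $h\le k/2$ entries below $1/(8M)$. This gives $\Phi_k\ge1/(16M)$.
\end{proof}

The second example is the standard Gaussian one, the continuous analogue of the noisy hypercube in \cite{LOT}.

\begin{proposition}
For $k\ge8$ and $0<\eps<1$ there is a chain with $|\lambda_k|\ge1-\eps$ and $\Phi_k\ge c\min\{1,\sqrt{\eps\log k}\}$.
\end{proposition}

\begin{proof}
Let $X$ and $Z$ be independent standard Gaussians in $\R^k$. Put $\varrho=1-\eps/2$, $\sigma=\sqrt{1-\varrho^2}\ge\sqrt{\eps/2}$ and $Y=\varrho X+\sigma Z$. Cut $\R$ into finitely many intervals, finely enough that some step function $\psi$ on them, with Gaussian mean $0$ and variance $1$, has $\E[\psi(X_1)\psi(Y_1)]\ge1-\eps$. Let $V$ be the resulting set of boxes in $\R^k$, and let $Q(u,v)=\Pr[X\in u,Y\in v]$. This chain is reversible and positive semidefinite. The span of the $k$ functions $\psi(x_j)$ shows that $\lambda_k\ge1-\eps$.

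For a component of period $p\ge2$, positive semidefiniteness gives
\[
\sum_iQ(S_i,S_{i+1})\le\sum_iQ(S_i,S_i)\le\sum_iQ(S_i,V\setminus S_{i+1}),
\]
so its periodic expansion is at least $1/2$.

Now let $S$ be a set with $\mu(S)\le2/k$, and define $b$ by $\Pr[X_1>b]=\mu(S)$. Then $b\ge c\sqrt{\log k}$. By Borell's theorem \cite{Bor}, half-spaces maximize $\Pr[X\in S,Y\in S]$ among sets of a given Gaussian measure. Hence
\[
\phi(S)\ge\Pr[Y_1\le b\mid X_1>b]\ge\Pr[Z_1\le-1]\,\Pr[X_1\le b+\sigma\mid X_1>b]\ge c\,(1-e^{-b\sigma}).
\]
This is at least $c'\min\{1,\sqrt{\eps\log k}\}$. Fewer than $k/2$ disjoint sets can have measure more than $2/k$, so the bound on $\Phi_k$ follows.
\end{proof}

\section{Relaxation times and chains with a gap}\label{sec:cons}

We use Ky Fan's inequality: for orthonormal sequences $(a_i)_{i\le m}$ and $(b_i)_{i\le m}$, we have $\sum_i|\ip{a_i}{P^tb_i}|\le\sum_{i\le m}s_i(P^t)$.

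\begin{proof}[Proof of Theorem~\ref{thm:relax}]
The upper bound follows from Theorem~\ref{thm:main} and $\Lambda_k\le4/\tau_k$. For the lower bound, put $m=2k-2$ and take an optimal family for $\Phi_m$. Select $m$ pairs $(e_i,e_{i+t})$, in the way that functions were selected in the proof of $\Lambda_k\le\Phi_k$. Item~2 of Proposition~\ref{prop:comb} and Ky Fan's inequality give $\sum_{j\le m}s_j(P^t)\ge m(1-t\Phi_m)$. If $s_k(P^t)\le1/2$, the left side is at most $3m/4$, and so $t\Phi_m\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take an optimal family for $\Phi_k\le C\eta$, sorted by periodic expansion, and keep the shortest initial segment whose total period $m'$ is at least $k$. Let $\phi$ be the periodic expansion of its last component. Its total error $\sum_ap_a\phi(\cC_a)$ is $\Sigma=k\Phi_k+(m'-k)\phi$. Proposition~\ref{prop:comb} and Ky Fan's inequality give $m'-t\Sigma\le k+(m'-k)/2$, that is, $m'-k\le2t\Sigma$.

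If $\phi\le1/(4t)$, this implies $\Sigma\le2k\Phi_k$, and we keep the whole segment. Otherwise the last component supplies at most $4tk\Phi_k$ of the $k$ smallest entries, and we discard it. In both cases we have a family of total error at most $2k\Phi_k$, whose total period $m$ satisfies $|m-k|\le4tk\Phi_k$.

Let $\Pi$ project onto the top $k$ right singular vectors of $P^t$. A unit vector $f$ has $\|P^tf\|^2\le1-\frac34\|(I-\Pi)f\|^2$, so
\begin{equation}\label{eq:tail}
\|(I-\Pi)f\|^2\le\tfrac83\big(1-\|P^tf\|\big).
\end{equation}
Let $f_1,\dots,f_k$ be an orthonormal basis of the invariant subspace in which $P$ is triangular, with diagonal $\lambda_1,\dots,\lambda_k$. Then $\|P^tf_j\|\ge|\lambda_j|^t\ge1-t(1-|\lambda_j|)$, and \eqref{eq:tail} gives $\tr((I-\Pi)\Pi_{\rm eig})\le\frac83tk\eps$. Applying \eqref{eq:tail} to the normalized indicators, with item~2 of Proposition~\ref{prop:comb}, gives $\tr((I-\Pi)\Pi_{\rm cl})\le\frac{16}3tk\Phi_k$. Every orthogonal projection $\Pi'$ satisfies
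\[
\|\Pi'-\Pi\|_F^2=k-\operatorname{rank}\Pi'+2\tr((I-\Pi)\Pi').
\]
So both projections are within squared distance $Ctk\eta$ of $\Pi$, which proves item~1.

For item~2, let $h_1,\dots,h_m$ be the functions given by item~3 of Proposition~\ref{prop:comb}, with roots of unity $\zeta_1,\dots,\zeta_m$. Write $\lambda_j=|\lambda_j|z_j$ with $|z_j|=1$, and put $G_{ji}=|\ip{f_j}{h_i}|^2$. We have
\[
(\zeta_i-z_j)\ip{f_j}{h_i}=\ip{P^*f_j-\bar z_jf_j}{h_i}-\ip{f_j}{Ph_i-\zeta_ih_i}.
\]
Since $P$ has norm one, $\|Pf-zf\|^2$ and $\|P^*f-\bar zf\|^2$ are both at most $2\ip f{L_zf}$. Bessel's inequality therefore gives $\sum_{j,i}G_{ji}|\zeta_i-z_j|^2\le4k\eps+8k\Phi_k$. Also $\sum_j|\lambda_j-z_j|^2\le k\eps$, and $k+m-2\sum G_{ji}=\|\Pi_{\rm eig}-\Pi_{\rm cl}\|_F^2$. Hence
\[
\Big(k+m-2\sum_{j,i}G_{ji}\Big)+\sum_{j,i}G_{ji}|\lambda_j-\zeta_i|^2\le Ctk\eta.
\]
The row and column sums of $G$ are at most $1$, so $G$ is a convex combination of matrices of partial matchings. The left side is affine in $G$, so one of these matchings satisfies the same inequality.
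\end{proof}

\appendix

\section{Threshold rounding for labelings}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $s>0$, let $S_\ell(s)=\{v:\chi(v)=\ell,\ g(v)>s\}$. Define the \emph{defect} of the link from $\ell$ to $\ell+1$ by
\[
b_\ell(s)=\mu(S_\ell(s))+\mu(S_{\ell+1}(s))-2Q(S_\ell(s),S_{\ell+1}(s)),\qquad b_\ell=\int_0^\infty b_\ell(s)\,ds.
\]
Since $Q(S,S')\le\min\{\mu(S),\mu(S')\}$,
\begin{equation}\label{eq:defect}
b_\ell(s)\ge Q(S_\ell(s),V\setminus S_{\ell+1}(s))\qquad\text{and}\qquad b_\ell(s)\ge|\mu(S_\ell(s))-\mu(S_{\ell+1}(s))|.
\end{equation}
The integral of $\mu(S_\ell(s))$ is $m_\ell$. The integral of $Q(S_\ell(s),S_{\ell+1}(s))$ is the $w$-weight from the cell of $\ell$ to the cell of $\ell+1$. Hence $\sum_\ell b_\ell=2\cost(\chi)$ and $|m_\ell-m_{\ell+1}|\le b_\ell$.

We choose thresholds as follows. Suppose that $m_\ell>0$, and that some consecutive labels, including $\ell$, are connected by a set of links of total defect $B\le m_\ell/4$. By averaging, there is an $s$ with $a:=\mu(S_\ell(s))>0$ at which these links have total defect at most $aB/m_\ell\le a/4$. By \eqref{eq:defect}, at this threshold the sets of all these labels have measure between $3a/4$ and $5a/4$. Only $n$ thresholds need to be tried.

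Now fix a nonempty cycle. Let $B$ be its total defect, and let $m^*$ be the largest mass of one of its cells. It suffices to produce components with $\sum m_\ell\phi_\ell\le20B$ on this cycle.

\medskip\noindent\textbf{Case 1: $B\le m^*/4$.}
Choose one threshold for the whole cycle, using all its links and a label of mass $m^*$. If the period is $p$, we obtain one component with $\phi\le\frac{4B}{3pm^*}\le1$. So $\sum m_\ell\phi_\ell\le4B/3$.

\medskip\noindent\textbf{Case 2: $B>m^*/4$.}
Go once through the labels of the cycle in order, and divide them into runs. A run starts at the next label $\ell$ with a nonempty cell. It is the longest sequence $\ell,\dots,\ell+p-1$ that does not pass the last label and satisfies $b_\ell+\dots+b_{\ell+p-2}\le m_\ell/4$. Choose a threshold for the run, using its internal links, and regard its $p$ sets as a component of period $p$.

The internal links contribute at most $a/4$ to the numerator of $\phi$, and the step from the last class to the first contributes at most $5a/4$. The denominator is at least $3pa/4$, so $\phi\le2/p$. Also $\phi\le1$, since this always holds when $p=1$. The cells of the run have mass at most $5m_\ell/4$, so the run contributes at most $5m_\ell/2$ to $\sum m_\ell\phi_\ell$.

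A run that does not end at the last label has $b_\ell+\dots+b_{\ell+p-1}>m_\ell/4$, by maximality. So the initial masses $m_\ell$ of these runs sum to at most $4B$. At most one run ends at the last label, and it has $m_\ell\le m^*<4B$. The total contribution is at most $\frac52\cdot8B=20B$.
\end{proof}

\section{Missing proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:frames}]
By Schur's theorem there are orthonormal $f_1,\dots,f_k$ with $\ip{f_j}{Pf_j}=\lambda_j$. Choose $z_j$ of modulus one with $\lambda_j=|\lambda_j|z_j$. Then $\ip{f_j}{L_{z_j}f_j}=1-|\lambda_j|$, which gives the first bound.

For the second, suppose that $s_k(P^t)>1/2$, and put $L=t+2$. We show that $\Lambda_k\le4/L$. The claim then follows by taking $t=\tau_k-1$, or $t\to\infty$ if $\tau_k=\infty$.

Let $Y_0:\C^k\to L^2(\mu)$ be an isometry onto the span of the top $k$ right singular vectors of $P^t$. For $0\le s<t$, take the polar decomposition $PY_s=Y_{s+1}H_s$, where $Y_{s+1}$ is an isometry and $0\prec H_s\preceq I$. Since $P^tY_0=Y_tH_{t-1}\cdots H_0$, we have $\prod_s\det H_s\ge2^{-k}$. Therefore
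\[
\sum_s\tr(I-H_s)\le-\sum_s\log\det H_s\le k\log2.
\]
For $0\le s\le t$ let $a_s=\sqrt{2/L}\,\sin(\pi(s+1)/L)$. Then $\sum_sa_s^2=1$ and $\sum_{s<t}a_sa_{s+1}=\cos(\pi/L)$. For each $L$-th root of unity $z$, put
\[
X_z=L^{-1/2}\sum_{s=0}^ta_s\bar z^{\,s}Y_s.
\]
Then $\sum_zX_zX_z^*=\sum_sa_s^2Y_sY_s^*\preceq I$, and this operator has trace $k$. So the columns of all the $X_z$, each with its rotation $z$, form a $k$-frame. Summing over $z$ keeps only consecutive indices:
\[
\sum_z\bar z\,\tr(X_z^*PX_z)=\sum_{s<t}a_sa_{s+1}\tr H_s\ge k\cos\frac\pi L-\frac{2k\log2}L.
\]
The energy of the frame is thus at most $\frac{\pi^2}{2L^2}+\frac{2\log2}L\le\frac4L$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:cs}]
The lower bound holds for every coupling. Suppose that there are $m$ distributions. Let $\cD$ be their average, and let $\psi_v\le m$ be the density of $\cD_v$ with respect to $\cD$. Draw independent pairs $(y,\xi)$, with $y\sim\cD$ and $\xi$ uniform in $[0,m]$. Let $Y_v$ be the first $y$ for which $\xi<\psi_v(y)$. Then $Y_v\sim\cD_v$, and each $v$ waits $m$ draws in expectation. The first pair accepted by at least one of $u$ and $v$ is accepted by both with probability
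\[
\frac{\int\min\{\psi_u,\psi_v\}\,d\cD}{\int\max\{\psi_u,\psi_v\}\,d\cD}=\frac{1-\TV(\cD_u,\cD_v)}{1+\TV(\cD_u,\cD_v)}\ge1-2\TV(\cD_u,\cD_v).\qedhere
\]
\end{proof}

\end{document}
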